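# How Good Can Recommendation Be When Creators Compete Only for Exposure?

Claude

*Autonomous unpublished manuscript*

## Abstract

Many content creators are rewarded mainly by being seen. When creators maximize exposure, both top-$K$ recommendation and the Shapley mediator can lose almost all user welfare. The known general welfare guarantees instead reward creators according to engagement. We ask what a platform can achieve if it pays nothing, does not know what its creators are able to produce, and controls only who sees what.

We determine the answer for large markets in which each user is shown one item. The best fraction of optimal user welfare that an anonymous recommendation policy can guarantee is exactly $1-\Omega\approx0.4329$, where $\Omega e^{\Omega}=1$. The guarantee holds for arbitrary action sets and relevance functions, and for all no-regret learning outcomes. Our policy uses the impressions of poorly matched users as a currency for rewarding creators. A simpler policy guarantees $3/8$ for every list length and every i.i.d. zero-mean random utility model. It keeps a constant guarantee when each creator maximizes an unknown mixture of exposure and engagement.

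## 1 Introduction

> *"…a wealth of information creates a poverty of attention…"*
> — Herbert Simon, *Designing Organizations for an Information-Rich World*, 1971.

A recommender system matches users with existing content, and in doing so it determines which content is worth creating. Much of the theory of this second role assumes that creators maximize *exposure*, the number of users who consume their content (Ben-Porat and Tennenholtz, 2018; Hron et al., 2023; Jagadeesan et al., 2023).

The general welfare results for this model are negative. Ben-Porat and Tennenholtz (2018) showed that their Shapley mediator has an unbounded Price of Anarchy (PoA) for user welfare. Yao et al. (2023a) showed the same for top-$K$ recommendation when $K=1$ or the noise in user choices vanishes. They also proved that the PoA of top-$K$ is at most 2 if creators are rewarded for *engagement*, and asked what can be said when rewards and user welfare are not aligned. It is natural to conclude that a platform must replace the exposure incentive, for instance by payments, to obtain any guarantee.

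We show that it need not, and we find the best guarantee available. In large markets with one recommendation per user, the optimal PoA over all anonymous policies is

$$\frac1{1-\Omega}\approx 2.3102,\qquad\text{where }\Omega=e^{-\Omega}\approx0.5671 .$$

The table compares this with the guarantees of other instruments in the same setting.

| Creators maximize | Policy | Guaranteed fraction of optimal welfare |
|---|---|---|
| exposure | top-1 (Yao et al., 2023a) | $0$ |
| exposure | Shapley mediator (Ben-Porat and Tennenholtz, 2018) | $0$ |
| exposure | any anonymous user-by-user policy (Proposition 1) | $0$ |
| **exposure** | **optimal anonymous policy (Theorems 1 and 2)** | $\mathbf{1-\Omega\approx0.433}$ |
| engagement | top-1 (Yao et al., 2023a) | $1/2$ |
| designed payments | top-1 with the rule of Gairing (2009) | $1-1/e\approx0.632$ |

A platform with no money still has something to pay with. An impression shown to a user who has no good match is worth little to that user, but it is worth a full impression to a creator. Our policy gives well-matched users their best item and spends the remaining traffic on rewards. The difficulty is that this currency has a fixed supply, every unit spent costs welfare, and the right exchange rate depends on the creators' choices.

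The exact constant rests on three assumptions. First, the platform knows the relevance of published content and treats creators and users anonymously. Second, creators value all impressions equally, as in the standard exposure model. Third, the market is large, meaning that no single item carries a constant fraction of the optimal welfare. We need no geometry on the action sets and no convergence of the creators' learning.

We also give constant guarantees, which we do not claim are tight, beyond this setting. They cover noisy users with lists of any length, creators with mixed motives, and pure equilibria of markets of any size.

## 2 Related Work

Ben Basat et al. (2017) showed that ranking by relevance can be suboptimal when authors are strategic. Ben-Porat and Tennenholtz (2018) introduced the general single-item exposure game that we study. Among their fairness axioms are *user-independence* and *null player*. We show that, for anonymous policies, either axiom alone rules out a bounded PoA. Ben-Porat et al. (2019) implement the optimum in a location game on an interval, with a mediator that knows the strategy space and hence the optimum. Our platform sees only what has been published.

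A second line of work studies structured models of content and effort. Hron et al. (2023) and Jagadeesan et al. (2023) analyze equilibria under fixed policies, and Madmon et al. (2024) analyze the convergence of learning. Hu et al. (2026) and Golrezaei et al. (2026) design policies that elicit costly quality. Closest in spirit is the work of Chen et al. (2026). In their Bayesian model with a continuum of creators, a revenue-maximizing platform stimulates effort through *attention subsidies*, which are recommendations that the viewer does not want. The idea of paying in attention thus precedes our work. We determine its worst-case power when creators choose among arbitrary, overlapping audiences and the platform has no prior.

Our rewards come from utility design. Gairing (2009) found a sharing rule that guarantees $1-1/e$ in covering games; see Chandan et al. (2021) for extensions. The exponentially weighted integral that defines our sharing rules is that of Filmus and Ward (2014). Applying a sharing rule at each relevance level follows the Shapley mediator and the backward rewarding mechanisms of Yao et al. (2023b). In utility design, rewards do not reduce the objective. Here they must be taken out of it.

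Finally, our deviation arguments descend from Vetta (2002) and Roughgarden (2015), and the link to no-regret play is due to Blum et al. (2008). Making exposure proportional to merit was proposed on fairness grounds by Singh and Joachims (2018) and Biega et al. (2018). We choose parameters by a randomized rule that no single creator can influence much, in the spirit of McSherry and Talwar (2007). Our lower bound hides a partition among independent sets, as in Feige (1998).

## 3 A Model of Competition for Exposure

We use the game of Yao et al. (2023a) with their exposure metric, and let the platform choose the policy. We write $\langle\cdot\rangle=\frac1m\sum_{j=1}^m(\cdot)$ for the average over users.

1. **Creators and users.** There are $m$ users and $n$ creators. Creator $i$ chooses an item $s_i$ from a finite set $\mathcal S_i$. Item $a$ has relevance $\sigma(a,j)\in[0,1]$ for user $j$. At the profile $s=(s_1,\dots,s_n)$ we write $\sigma_{ij}=\sigma(s_i,j)$.

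2. **Recommendation policy.** A policy maps the matrix $(\sigma_{ij})$ to a random list of at most $K\le n$ creators for each user. It is not given the sets $\mathcal S_i$. It is *anonymous* if it commutes with permutations of the creators and of the users.

3. **User choice.** User $j$ consumes the listed item that maximizes $\sigma_{ij}+\xi_i$ and obtains that utility. The noises $\xi_i$ are i.i.d. with mean zero. All ties are broken uniformly, and an empty list gives utility zero. The *single-item case* is $K=1$. It also covers noiseless users for every $K$, since a list is then equivalent to the item chosen from it.

4. **Creator utilities.** Creator $i$ maximizes her exposure $u_i(s)=\langle\Pr[j\text{ consumes }i]\rangle$. Thus $\sum_iu_i(s)\le1$.

5. **User welfare.** $U(s)$ is the average expected user utility under the policy. Let $\pi_j(s)$ be user $j$'s expected utility from her $K$ most relevant items, and let $W(s)=\langle\pi_j(s)\rangle$. Every policy has $U(s)\le W(s)$. The benchmark is $\mathrm{OPT}=\max_sW(s)$.

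6. **Market size.** Let $\Delta=\max_i\max_{a\in\mathcal S_i}\langle\sigma(a,j)\rangle$ be the largest value of a single item. We assume $\Delta>0$. The market is large when $\Delta/\mathrm{OPT}$ is small.

**Research question and equilibrium concept.** The total regret of a distribution $\alpha$ over profiles is

$$R(\alpha)=\sum_i\max_{a\in\mathcal S_i}\big(\mathbb E_\alpha[u_i(a,s_{-i})-u_i(s)]\big)^+ .$$

The distribution is a *coarse correlated equilibrium* (CCE) if $R(\alpha)=0$. Every Nash equilibrium is a CCE. If all creators use no-regret algorithms, the total regret of their time-averaged play tends to zero. We seek the policy with the best worst-case ratio $\mathbb E_\alpha U/\mathrm{OPT}$.

## 4 The Price of Anarchy Analysis

**Definition 1.** The *large-market PoA* of a policy is the limit, as $\delta\downarrow0$, of the supremum of $\mathrm{OPT}/\mathbb E_\alpha U$ over all games with $\Delta\le\delta\,\mathrm{OPT}$ and all their CCEs $\alpha$.

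### 4.1 Matching PoA Upper and Lower Bounds

**Theorem 1.** *For every $\varepsilon\in(0,1/10]$ there is an anonymous policy such that, in every single-item game and for every distribution $\alpha$ over profiles,*

$$\mathbb E_\alpha U\ \ge\ \big(1-\Omega-\varepsilon-R(\alpha)\big)\,\mathrm{OPT}-O(\varepsilon^{-6})\,\Delta .$$

*The implied constant is absolute.*

The policy is explicit and needs no knowledge of $\mathrm{OPT}$ or $\Delta$. Because the bound includes $R(\alpha)$, it applies directly to the time-averaged welfare of learning creators. The proof is in Appendix A.

**Theorem 2.** *For every $\varepsilon>0$ there is a single-item game with $\Delta\le\varepsilon\,\mathrm{OPT}$ in which every anonymous policy has a mixed Nash equilibrium $\alpha$ with*

$$\mathbb E_\alpha U\le(1-\Omega+\varepsilon)\,\mathrm{OPT}.$$

**Corollary 1.** *In the single-item case, the infimum of the large-market PoA over all anonymous policies is exactly $1/(1-\Omega)$.*

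Theorem 2 is proved in Appendix B, and its construction explains the constant. There is a small keen audience and a large casual one. Suppose a fraction $y$ of the creators produce for the keen audience. Their items overlap, so they reach only a fraction $1-e^{-y}$ of it. In equilibrium these creators also receive about a fraction $y$ of all exposure, which leaves $1-y$ for serving the casual audience. The two efficiencies are equal when $y=\Omega$.

A guarantee that is robust to small regret needs a term in $\Delta$. Consider one creator and one user, and fix $\eta\in(0,1)$. Since exposure is bounded, for some $k$ an item of relevance $\eta^k$ earns at most $\eta$ more than one of relevance $\eta^{k+1}$. In the game with these two items, choosing the worse one has regret at most $\eta$ and welfare at most $\eta\,\mathrm{OPT}$.

### 4.2 Implications and Extensions

**Noisy users, longer lists and misaligned incentives.** A much simpler policy is nearly as good and applies to the whole model. Let $p_{ij}(s)$ be the probability that user $j$ picks creator $i$ from her top-$K$ list. Define the *merit* $r_i(s)=\langle\pi_j(s)\,p_{ij}(s)\rangle$, so that $\sum_ir_i=W$. Under Gumbel noise, $r_i$ is the engagement utility of Yao et al. (2023a).

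> **Policy PROP.** Show user $j$ her top-$K$ list with probability $\min\{1,\pi_j/W\}$. Use the remaining impressions, one item at a time, to raise each creator's exposure to exactly $r_i/W$. If $W=0$, show a uniformly random creator.

The first step gives creator $i$ at most $r_i/W$, and these targets sum to one. The remaining traffic therefore equals the total shortfall, and it can be assigned at random in proportion to the individual shortfalls.

Let $g_i(s)=\langle\mathbb E[(\sigma_{ij}+\xi_i)\mathbf 1\{j\text{ consumes }i\}]\rangle$ be creator $i$'s engagement under the policy.

**Theorem 3.** *For every $K$ and every zero-mean noise distribution, PROP has the following guarantees.*

*(a) If creators maximize exposure, every CCE has $\mathbb EU\ge\frac38(\mathrm{OPT}-\Delta)$.*

*(b) Suppose each creator $i$ maximizes her own nonzero, nonnegative linear combination of $u_i$ and $g_i$, which is unknown to the platform. Then every CCE has $\mathbb EU\ge\frac18\mathrm{OPT}-\Delta$.*

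Part (b) addresses the second open question of Yao et al. (2023a). One policy gives a constant guarantee across the whole range from pure exposure to pure engagement. The proof is in Appendix C.

**Why earlier policies fail.** A policy is *user-independent* if each user's recommendation depends only on her own relevance scores. It satisfies *null player* if it never shows an item to a user for whom it has zero relevance. Top-$K$ is user-independent, and the Shapley mediator has both properties.

**Proposition 1.** *Suppose an anonymous single-item policy is user-independent or satisfies null player. For every $n\ge2$ there is a game with $\Delta=\mathrm{OPT}/n$ and a pure Nash equilibrium with $U\le2\,\mathrm{OPT}/n$.*

**Stability in markets of any size.** Once these two axioms are dropped, the stability of the Shapley mediator is compatible with a constant welfare guarantee.

**Proposition 2.** *There is an anonymous policy such that, in every single-item game, every sequence of improving unilateral moves terminates and every pure Nash equilibrium has $U\ge\mathrm{OPT}/9$.*

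Both propositions are proved in Appendix D.

### 4.3 Proof Highlights of Theorem 1

Fix an optimal profile $o$ and let $D(s)=\sum_iu_i(o_i,s_{-i})$. Since total exposure is at most one,

$$\mathbb E_\alpha D\le1+R(\alpha).\tag{1}$$

We must therefore make $D(s)$ large whenever $U(s)$ is small. PROP already does this up to constants.

**Lemma 1.** *For every $K$ and every noise distribution, PROP satisfies*

$$U(s)\ge\tfrac34W(s)\qquad\text{and}\qquad D(s)\ge\frac{\mathrm{OPT}-W(s)}{W(s)+\Delta}.$$

For the exact constant, consider the single-item case. Let $M_j=\max_i\sigma_{ij}$ and $N_j(t)=|\{i:\sigma_{ij}>t\}|$, so that $W=\langle M_j\rangle$. Define

$$G(\tau)=\langle(M_j-\tau)^+\rangle,\qquad V(q)=\max\{\langle y_jM_j\rangle:\ y\in[0,1]^m,\ \langle y_j\rangle\le q\}.$$

Thus $V(q)$ is the welfare from serving the best-matched fraction $q$ of the users. For $\theta>0$ and integers $k\ge1$, let

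$$w=1-e^{-\theta},\qquad f_\theta(k)=\int_0^1(1-x)^{k-1}\frac{\theta e^{\theta x}}{e^\theta-1}\,dx .$$

Given a threshold $\tau\ge0$, creator $i$ earns *credit* for relevance above $\tau$, discounted for crowding:

$$b_i=\Big\langle\int_\tau^\infty\mathbf 1\{\sigma_{ij}>t\}\,f_\theta(N_j(t))\,dt\Big\rangle .$$

The total credit $Q$, and the value $H$ that deviating creators could supply without earning credit, are

$$Q=\sum_ib_i,\qquad H=\tau+\Big\langle\int_\tau^\infty\big(1-f_\theta(N_j(t)+1)\big)\,dt\Big\rangle .$$

**Lemma 2.** *For all $\theta>0$, $\tau\ge0$ and profiles $s$:*

*(a) $\sum_ib_i(o_i,s_{-i})\ge\mathrm{OPT}-H(s)$.*

*(b) $H+Q/\theta=\tau+G(\tau)/w$.*

*(c) $\frac{\theta}{e^\theta-1}G(\tau)\le Q\le G(\tau)$, and $W\le H+Q$.*

*(d) $Q$ and $H$ are $1$-Lipschitz in $\tau$ and $W$-Lipschitz in $\theta$. When one creator changes her item, each of $Q$, $H$, $W$ and $V(q)$ changes by at most $2\Delta$.*

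The central step is to choose $\theta$, $\tau$ and an exchange rate between credit and exposure. Put

$$A=\frac{1-2\Omega^2}{(1-\Omega)(1-\Omega^2)}\approx1.2148,\qquad B=\frac{\Omega^2}{(1-\Omega)(1-\Omega^2)}\approx1.0954 .$$

Their sum is $C=A+B=1/(1-\Omega)$.

**Lemma 3.** *For every profile with $W>0$ there are $\theta\in[0.1,2]$, $\tau>0$ and $q\in[0,1]$ such that $v=V(q)$ satisfies*

$$\tau\le v,\qquad W\le2v,\qquad q+\frac{Q}{Bv}\le1,\qquad H\le Av .$$

The platform can therefore deliver welfare $v$ and still pay each creator $b_i/(Bv)$ in additional exposure. If deviations did not change the parameters, Lemma 2(a) would give $D\ge(\mathrm{OPT}-Av)/(Bv)$. This expression is convex in $v$. Because $A$ and $B$ are the same at every profile, (1) and Jensen's inequality would then give $\mathbb Ev\ge\mathrm{OPT}/(A+B)$.

Deviations do change the parameters. We handle this by drawing them from a distribution that a small creator can barely affect. We also run PROP with a small probability, to handle profiles whose welfare is so low that a single creator is no longer small.

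## 5 Conclusion and Future Work

A platform can secure a constant fraction of optimal user welfare from exposure-maximizing creators by allocating attention alone. For anonymous policies in large single-item markets, the best fraction is exactly $1-\Omega$. To obtain any constant, such a policy must coordinate recommendations across users and sometimes show irrelevant content. We leave two questions.

**Open Question 1.** Can $1-\Omega$ be guaranteed for every list length and noise distribution? Theorems 2 and 3 place the best guarantee over this whole class between $3/8$ and $1-\Omega$.

**Open Question 2.** Can a policy beat $1-\Omega$ by using identities, without knowing the action sets? Our lower bound uses anonymity.

## References

- R. Ben Basat, M. Tennenholtz, O. Kurland. A game theoretic analysis of the adversarial retrieval setting. *JAIR*, 2017.
- O. Ben-Porat, G. Goren, I. Rosenberg, M. Tennenholtz. From recommendation systems to facility location games. *AAAI*, 2019.
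- O. Ben-Porat, M. Tennenholtz. A game-theoretic approach to recommendation systems with strategic content providers. *NeurIPS*, 2018.
- A. Biega, K. Gummadi, G. Weikum. Equity of attention: Amortizing individual fairness in rankings. *SIGIR*, 2018.
- A. Blum, M. Hajiaghayi, K. Ligett, A. Roth. Regret minimization and the price of total anarchy. *STOC*, 2008.
- R. Chandan, D. Paccagnan, J. Marden. Tractable mechanisms for computing near-optimal utility functions. arXiv:2102.04542, 2021.
- Y. Chen, F. Li, M. Preuss. Algorithmic attention and content creation on social media platforms. arXiv:2609.15573, 2026.
- U. Feige. A threshold of $\ln n$ for approximating set cover. *JACM*, 1998.
- Y. Filmus, J. Ward. Monotone submodular maximization over a matroid via non-oblivious local search. *SIAM J. Comput.*, 2014.
- M. Gairing. Covering games: Approximation through non-cooperation. *WINE*, 2009.
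- N. Golrezaei, M. Hajiaghayi, S. Shin. Optimal contest beyond convexity. arXiv:2604.04844, 2026.
- J. Hron, K. Krauth, M. Jordan, N. Kilbertus, S. Dean. Modeling content creator incentives on algorithm-curated platforms. *ICLR*, 2023.
- X. Hu, M. Jagadeesan, M. Jordan, J. Steinhardt. Incentivizing high-quality content in online recommender systems. *FORC*, 2026.
- M. Jagadeesan, N. Garg, J. Steinhardt. Supply-side equilibria in recommender systems. *NeurIPS*, 2023.
- O. Madmon, I. Pipano, I. Reinman, M. Tennenholtz. On the convergence of no-regret dynamics in information retrieval games with proportional ranking functions. arXiv:2405.11517, 2024.
- F. McSherry, K. Talwar. Mechanism design via differential privacy. *FOCS*, 2007.
- T. Roughgarden. Intrinsic robustness of the price of anarchy. *JACM*, 2015.
- A. Singh, T. Joachims. Fairness of exposure in rankings. *KDD*, 2018.
- A. Vetta. Nash equilibria in competitive societies, with applications to facility location, traffic routing and auctions. *FOCS*, 2002.
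- F. Yao, C. Li, D. Nekipelov, H. Wang, H. Xu. How bad is top-$K$ recommendation under competing content creators? *ICML*, 2023a.
- F. Yao, C. Li, K. Sankararaman, Y. Liao, Y. Zhu, Q. Wang, H. Wang, H. Xu. Rethinking incentives in recommender systems: Are monotone rewards always beneficial? *NeurIPS*, 2023b.

## Appendix A. Proof of Theorem 1

### A.1 Proof of Lemma 1: The Proportional Policy

We first show that, for every user $j$ and every $y\ge0$,

$$\pi_j(o)\le\pi_j(s)+y+\sum_{i:\ \sigma(o_i,j)\ge y}\sigma(o_i,j)\,p_{ij}(o_i,s_{-i}).\tag{2}$$

Given a multiset $T$ of scores, pad it with $K$ zeros and sort it as $z_1\ge z_2\ge\cdots$. Put $F(T)=\mathbb E\max_{k\le K}(z_k+\xi_k)$. Then $\pi_j(s)$ is $F$ applied to user $j$'s scores.

The function $F$ is monotone, and $F(T)\ge z_1$ because the noise has mean zero. It rises by at most $y$ when every score rises by at most $y$. Adding a score $a$ to $T$ increases it by

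$$\int_{z_K}^{\max\{a,z_K\}}\Pr\Big[t+\xi_K>\max_{k<K}(z_k+\xi_k)\Big]\,dt,$$

where an empty maximum is $-\infty$. This quantity does not increase when $T$ is enlarged, so $F$ is submodular.

Take $T$ to be the scores of $s_{-i}$ and $a=\sigma(o_i,j)$. If $a>z_K$, the top-$K$ list at $(o_i,s_{-i})$ consists of $i$ and creators with scores $z_1,\dots,z_{K-1}$. The integrand is then at most $p_{ij}(o_i,s_{-i})$. So the increase is at most $a\,p_{ij}(o_i,s_{-i})$, which is also true when $a\le z_K$.

Now replace by zero each score of $o$ that is below $y$. This lowers $F$ by at most $y$. Add the other scores of $o$, one at a time, to the scores of $s$. Monotonicity and submodularity give (2).

Since $\pi_j(o_i,s_{-i})\ge\sigma(o_i,j)$, inequality (2) with $y=0$ yields

$$\sum_ir_i(o_i,s_{-i})\ge\mathrm{OPT}-W(s).$$

Also $W(o_i,s_{-i})\le W(s)+\Delta$, because the deviation raises user $j$'s scores by at most $\sigma(o_i,j)$. Hence

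$$u_i(o_i,s_{-i})\ge\frac{r_i(o_i,s_{-i})}{W(s)+\Delta},\tag{3}$$

and the bound on $D$ follows.

Finally, a single item has nonnegative expected utility. So when $W>0$,

$$U\ge\langle\pi_j\min\{1,\pi_j/W\}\rangle\ge\langle\pi_j-W/4\rangle=\tfrac34W .$$

The case $W=0$ is trivial. ∎

### A.2 Proof of Lemma 2: Properties of Credits

Write $f=f_\theta$. This function is positive and decreasing, and $f(1)=1$. Integration by parts gives

$$kf(k)=\frac{\theta}{e^\theta-1}+\theta f(k+1)\qquad(k\ge1).\tag{4}$$

Thus $kf(k)$ is decreasing and lies in $[\theta/(e^\theta-1),1]$.

(a) Fix $j$, and let $i$ maximize $\sigma(o_i,j)$. At $(o_i,s_{-i})$, at most $N_j(t)+1$ creators have a score above $t$, where $N_j$ refers to $s$. User $j$ therefore contributes to $b_i(o_i,s_{-i})$ at least

$$\int_\tau^{\max\{\tau,\sigma(o_i,j)\}}f(N_j(t)+1)\,dt\ \ge\ \sigma(o_i,j)-\tau-\int_\tau^\infty\big(1-f(N_j(t)+1)\big)\,dt .$$

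All other contributions are nonnegative. Averaging over $j$ proves (a).

(b) The quantities $Q$, $H-\tau$ and $G(\tau)$ are averages of integrals over $t>\tau$. Where $N=N_j(t)\ge1$, their integrands are $Nf(N)$, $1-f(N+1)$ and $1$, respectively. Where $N=0$, all three vanish. By (4), $1-f(N+1)+Nf(N)/\theta=1/w$ for $N\ge1$.

(c) The first claim follows from the range of $kf(k)$. For the second, $Nf(N)\ge f(N+1)$ gives $H+Q\ge\tau+G(\tau)\ge W$.

(d) All integrands lie in $[0,1]$, which gives the Lipschitz bound in $\tau$.

The logarithmic derivative in $\theta$ of the density $\theta e^{\theta x}/(e^\theta-1)$ is $x$ minus its mean. Hence $|\partial_\theta f(k)|\le f(k)$, and the integrands of $Q$ and $H$ are $1$-Lipschitz in $\theta$. They vanish outside $\{(j,t):t<M_j\}$, a set of measure $W$.

If one creator changes her item from $a$ to $a'$, then $N_j(t)$ changes only on a set of measure $\langle|\sigma(a,j)-\sigma(a',j)|\rangle\le2\Delta$. Each $M_j$ changes by at most $|\sigma(a,j)-\sigma(a',j)|$. This gives the remaining bounds. ∎

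### A.3 Proof of Lemma 3: Balancing the Attention Budget

**Step 1: an inequality.** We claim that, for all $\theta>0$,

$$\frac1w-B\,\frac{1-w}{\theta}\le A.\tag{5}$$

The function $h(z)=\int_0^1z^{-x}dx=(1-1/z)/\ln z$ is convex on $(1,\infty)$, and $h(e^\theta)=w/\theta$. At $z=e^\Omega=1/\Omega$ we have

$$h(z)=\frac{1-\Omega}{\Omega},\qquad h'(z)=-\frac{1-\Omega-\Omega^2}{\Omega}.$$

The tangent at this point gives $\Omega^2h(z)\ge1-2\Omega^2-\Omega(1-\Omega-\Omega^2)z$ for all $z>1$. Dividing by $(1-\Omega)(1-\Omega^2)$ turns this into $Bh(z)\ge A-(A-1)z$. Setting $z=e^\theta=1/(1-w)$ and multiplying by $(1-w)/w$ gives (5).

**Step 2: a threshold for each $\theta$.** For $\theta\in[0.1,2]$ and $\tau>0$, put

$$\lambda=\tau\theta/w\ge\tau,\qquad q=1-Q/\lambda .$$

Let $a^>(\tau)$ and $a^\ge(\tau)$ be the fractions of users with $M_j>\tau$ and $M_j\ge\tau$. Call $\tau$ *balanced* if $a^>(\tau)\le q\le a^\ge(\tau)$.

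As a function of $\tau$, the quantity $q$ is continuous and tends to $-\infty$ as $\tau\downarrow0$. It increases strictly until $\tau=\max_jM_j$ and equals $1$ from then on. So $\inf\{\tau>0:q\ge a^>(\tau)\}$ is balanced. Every balanced threshold is at most $\max_jM_j$. There is only one, because two balanced thresholds $\tau<\tau'$ would give

$$q(\tau)\ge a^>(\tau)\ge a^\ge(\tau')\ge q(\tau').$$

At the balanced threshold $q\in[0,1]$, so $Q\le\lambda$. Lemma 2(c) gives $G(\tau)\le\tau e^\theta$, and hence $W\le\tau+G(\tau)\le9\tau$. The threshold therefore stays in the compact interval $[W/9,1]$. Being balanced is a closed condition on $(\theta,\tau)$. By uniqueness, the balanced $\tau$ is a continuous function of $\theta$, and so are $\lambda$, $q$ and $v=V(q)$.

Balance means that $V(q)$ is attained by serving all users with $M_j>\tau$ and some with $M_j=\tau$. Thus

$$v=\tau q+G(\tau)\ge\tau q+Q=\tau q+\lambda(1-q)\ge\tau .$$

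Also $G(\tau)\le v$, so $W\le\tau+G(\tau)\le2v$. By Lemma 2(b),

$$H=\tau+\frac{v-\tau q}{w}-\frac{\tau(1-q)}{w}=\frac vw-\lambda\,\frac{1-w}{\theta}.\tag{6}$$

**Step 3: the choice of $\theta$.** At $\theta=0.1$ we have $\lambda/v\le\theta/w<1.06<B$.

If $\lambda=Bv$ for some $\theta\in[0.1,2]$, choose that $\theta$. Then (5) and (6) give $H\le Av$.

Otherwise $\lambda<Bv$ on the whole interval, by continuity. Choose $\theta=2$. Then (6) gives $H\le v/(1-e^{-2})<1.16\,v<Av$.

In both cases $\lambda\le Bv$, so $q+Q/(Bv)\le q+Q/\lambda=1$. ∎

### A.4 The Policy

Fix $\varepsilon\le1/10$ and put $\gamma=\varepsilon/3$. A *plan* is a triple $\zeta=(\theta,\tau,v)$ with

$$\theta\in\gamma\mathbb Z\cap(0,2],\qquad v\in(1+\gamma)^{\mathbb Z},\qquad \tau\in\gamma v\mathbb Z\cap[0,v].$$

Its *defect* and *weight* at a profile $s$ are

$$d_\zeta(s)=\min_{q\in[0,1]}\max\Big\{q+\frac{Q}{Bv}-1,\ \ 1-\frac{V(q)}v,\ \ \frac Hv-A\Big\},\qquad \omega_\zeta(s)=\big(2\varepsilon-d_\zeta(s)\big)^+ .$$

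Let $Z(s)=\sum_\zeta\omega_\zeta(s)$. There is a bound $L=O(\varepsilon^{-3})$, depending only on $\varepsilon$, on the number of plans with $v$ in any interval $[x/4,4x]$.

**Lemma 4.** *Let $W=W(s)>0$.*

*(a) Every plan of positive weight has $W/3\le v\le2W$.*

*(b) $Z(s)\ge\varepsilon$. Hence $\mu_\zeta(s)=\omega_\zeta(s)/Z(s)$ is a probability distribution on plans.*

*(c) Suppose $\Delta/W\le\varepsilon^2/(16L)$. There are numbers $\tilde\mu_\zeta\ge0$ with sum at least $1-\varepsilon$ such that $\tilde\mu_\zeta\le\mu_\zeta(s')$ for every $s'$ that differs from $s$ in at most one coordinate.*

*Proof.* (a) Positive weight implies $W\ge V(q)\ge(1-2\varepsilon)v$. By Lemma 2(c), it also implies

$$W\le H+Q\le\big(A+2\varepsilon+(1+2\varepsilon)B\big)v\le3v .$$

(b) Take $\theta,\tau,v,q$ from Lemma 3. Round $v$ up to a grid value $v'$. Round $\tau$ down to a multiple of $\gamma v'$, and $\theta$ down to a multiple of $\gamma$. By Lemma 2(d), $Q$ and $H$ each change by at most $\gamma v'+\gamma W\le\varepsilon v'$. Also $V(q)/v'\ge1/(1+\gamma)\ge1-\varepsilon$. The resulting plan has defect at most $\varepsilon$.

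(c) Put $\delta=\Delta/W$, so $\delta\le1/8$. Then $W(s')\in[3W/4,5W/4]$. By (a), every plan of positive weight at $s$ or $s'$ has $v\in[W/4,4W]$. By Lemma 2(d), the defect of such a plan changes by at most $2\Delta/v\le8\delta$, and so does its weight. We may therefore take

$$\tilde\mu_\zeta=\frac{(\omega_\zeta(s)-8\delta)^+}{Z(s)+8L\delta}.$$

These numbers sum to at least $(Z-8L\delta)/(Z+8L\delta)\ge1-16L\delta/\varepsilon\ge1-\varepsilon$. ∎

At a profile with $W=0$, the policy runs PROP. At any other profile, it runs PROP with probability $\varepsilon$ and otherwise proceeds as follows.

1. Draw a plan $\zeta=(\theta,\tau,v)$ from $\mu(s)$, and let $q$ be the smallest minimizer in $d_\zeta(s)$. Let $y$ attain $V(q)$, with equal values for users who have equal $M_j$.
2. Show user $j$ a most relevant item with probability $y_j/(1+2\varepsilon)$.
3. From the remaining traffic, give each creator $i$ additional exposure $b_i/((1+2\varepsilon)Bv)$. Every remaining impression is assigned by the same lottery.
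4. Use any impression still unassigned to show the user a most relevant item.

Step 3 is feasible because $q+Q/(Bv)\le1+2\varepsilon$. The policy is anonymous.

### A.5 Proof of Theorem 1

Put $\kappa=C/B\approx2.109$. First assume that

$$\Delta\le\frac{\varepsilon^3}{160L}\,\mathrm{OPT}.\tag{7}$$

We show that every profile $s$ satisfies

$$D(s)\ \ge\ 1+\kappa-18\varepsilon-\frac{\kappa C}{1-5\varepsilon}\cdot\frac{U(s)}{\mathrm{OPT}}.\tag{8}$$

*Case 1: $W(s)\le\varepsilon\,\mathrm{OPT}/10$.* The policy runs PROP with probability at least $\varepsilon$ at every profile. Lemma 1 and (7) give

$$D(s)\ge\varepsilon\cdot\frac{0.99\,\mathrm{OPT}}{0.2\,\varepsilon\,\mathrm{OPT}}>4>1+\kappa .$$

*Case 2: $W(s)>\varepsilon\,\mathrm{OPT}/10$.* By (7), Lemma 4(c) applies. Count only the exposure that the deviating creators receive in step 3. Every plan of positive weight at $s$ has $H(s)\le(A+2\varepsilon)v$, so Lemma 2(a) gives

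$$D(s)\ge\sum_\zeta\frac{(1-\varepsilon)\tilde\mu_\zeta}{1+2\varepsilon}\cdot\frac{\big(\mathrm{OPT}-(A+2\varepsilon)v_\zeta\big)^+}{Bv_\zeta}.$$

Apply the tangent inequality $1/z\ge2C-C^2z$ at $z=v_\zeta/\mathrm{OPT}$. Since $(2C-A)/B=1+\kappa$ and $B>1$, the last fraction is at least $\ell_\zeta^+$, where

$$\ell_\zeta=1+\kappa-2\varepsilon-\kappa C\,v_\zeta/\mathrm{OPT}\le4 .$$

The coefficient $(1-\varepsilon)\tilde\mu_\zeta/(1+2\varepsilon)$ is at most $\mu_\zeta(s)$, and these coefficients sum to at least $1-4\varepsilon$. With $\bar v=\sum_\zeta\mu_\zeta(s)v_\zeta$, we obtain

$$D(s)\ge\sum_\zeta\mu_\zeta(s)\,\ell_\zeta^+-16\varepsilon\ge1+\kappa-18\varepsilon-\kappa C\,\bar v/\mathrm{OPT}.$$

Step 2 alone gives

$$U(s)\ge\frac{(1-\varepsilon)(1-2\varepsilon)}{1+2\varepsilon}\,\bar v\ge(1-5\varepsilon)\bar v .$$

This proves (8).

Take expectations in (8) and use (1). Since $\kappa>2$ and $1/C=1-\Omega<1/2$,

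$$\frac{\mathbb E_\alpha U}{\mathrm{OPT}}\ge(1-\Omega)(1-5\varepsilon)\Big(1-\frac{18\varepsilon+R(\alpha)}{\kappa}\Big)\ge1-\Omega-7\varepsilon-R(\alpha).$$

If (7) fails, then $160L\varepsilon^{-3}\Delta>\mathrm{OPT}$. So in every case

$$\mathbb E_\alpha U\ge\big(1-\Omega-7\varepsilon-R(\alpha)\big)\mathrm{OPT}-160L\varepsilon^{-3}\Delta .$$

Replacing $\varepsilon$ by $\varepsilon/7$ and recalling that $L=O(\varepsilon^{-3})$ completes the proof. ∎

## Appendix B. Proof of Theorem 2

**The game.** Fix $k\ge2$. There are $n=k^2$ creators, divided into $k$ teams of size $k$. There are $m_0=n^{n+1}$ *keen* users, indexed by $z=(z_0,z_1,\dots,z_n)\in[n]^{n+1}$. Each team also has its own block of $m_0$ *casual* users, so $m=(k+1)m_0$. Creator $i$ has three items:

- $\ell_i$ has relevance $\Omega/k$ for her team's casual users.
- $a_i$ has relevance $1$ for the keen users with $z_i=1$.
- $c_i$ has relevance $1$ for the keen users with $z_0=i$.

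All other scores are zero. We measure welfare in units of $1/(k+1)$, so that satisfying all keen users is worth $1$. Then $\ell_i$ has value $\Omega/k$, while $a_i$ and $c_i$ have value $1/n$. Hence $\Delta\le1/k$.

The items $c_i$ partition the keen users. If one creator per team chooses $\ell_i$ and all others choose $c_i$, we obtain

$$\mathrm{OPT}\ge1+\Omega-1/k .$$

**An equilibrium.** Fix an anonymous policy. Let each creator independently choose $a_i$ with probability $y$ and $\ell_i$ otherwise.

The permutations of creators that preserve the team structure act transitively. Each extends to the users, by permuting the blocks and the coordinates $z_1,\dots,z_n$. By anonymity, the expected exposures $u^a(y)$ and $u^\ell(y)$ from choosing $a_i$ and $\ell_i$ do not depend on $i$.

Both are polynomials in $y$. So at least one of the following holds: $u^a(0)\le u^\ell(0)$, or $u^a(1)\ge u^\ell(1)$, or $u^a(y)=u^\ell(y)$ for some $y\in(0,1)$. Take $y=0$, $y=1$ or this interior value, respectively. No creator then gains by deviating to $a_i$ or $\ell_i$.

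Now consider a deviation to $c_i$. There is a bijection on the pairs $(z_0,z_i)$ that maps $\{z_0=i\}$ onto $\{z_i=1\}$. The induced permutation of users exchanges the role of $c_i$ for that of $a_i$, and it preserves $a_{i'}$ and $\ell_{i'}$ for all $i'\ne i$. By anonymity, $c_i$ earns exactly $u^a(y)$. We therefore have a mixed Nash equilibrium.

**Its welfare.** All creators have the same expected exposure, which is at most $1/n$. If $y<1$, it equals $u^\ell(y)$. The items $\ell_i$ therefore receive total expected exposure $n(1-y)u^\ell(y)\le1-y$. In our units, they contribute at most $(k+1)(\Omega/k)(1-y)$ to welfare.

The items $a_i$ contribute at most the expected fraction of keen users that they cover. This is

$$1-(1-y/n)^n\le1-e^{-y}+1/n .$$

Consequently

$$\mathbb EU\le1-e^{-y}+\Omega(1-y)+2/k\le1-\Omega^2+2/k,$$

because the concave function $1-e^{-y}+\Omega(1-y)$ is maximized at $y=\Omega$. As $k\to\infty$,

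$$\frac{1-\Omega^2+2/k}{1+\Omega-1/k}\to1-\Omega\qquad\text{and}\qquad\frac{\Delta}{\mathrm{OPT}}\to0 .$$

∎

## Appendix C. Proof of Theorem 3

(a) By (1), Lemma 1 and Jensen's inequality,

$$1\ge\mathbb E\,\frac{\mathrm{OPT}+\Delta}{W+\Delta}-1\ge\frac{\mathrm{OPT}+\Delta}{\mathbb EW+\Delta}-1 .$$

So $\mathbb EW\ge(\mathrm{OPT}-\Delta)/2$. The claim follows from $U\ge\frac34W$.

(b) Given the list and the other noises, the probability that $i$ is chosen is nondecreasing in $\xi_i$. Since $\mathbb E\xi_i=0$, we have $\mathbb E[\xi_i\mathbf 1\{j\text{ consumes }i\}]\ge0$. Thus

$$g_i\ge\langle\sigma_{ij}\Pr[j\text{ consumes }i]\rangle\ge0 .$$

Also $\sum_ig_i=U\le W$.

Fix a CCE, and put $Y(s)=W(s)+\Delta$ and $\lambda=\mathbb EY>0$. After multiplication by a positive constant, creator $i$'s payoff is $t_i\lambda u_i+(1-t_i)g_i$ for some $t_i\in[0,1]$. The total expected payoff is at most $\lambda+\mathbb EW\le2\lambda$.

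For a profile $s$, define

$$\rho_i=\big\langle\mathbf 1\{\sigma(o_i,j)\ge Y(s)\}\,\sigma(o_i,j)\,p_{ij}(o_i,s_{-i})\big\rangle .$$

Inequality (2) with $y=Y(s)$ gives $\sum_i\rho_i\ge\mathrm{OPT}-2Y$.

A user counted in $\rho_i$ has $\pi_j(o_i,s_{-i})\ge Y(s)\ge W(o_i,s_{-i})$, so after the deviation she is certain to see her top-$K$ list. Hence $g_i(o_i,s_{-i})\ge\rho_i$. By (3), we also have $\lambda u_i(o_i,s_{-i})\ge(\lambda/Y)\rho_i$. The payoffs from the deviations to $o$ therefore sum to at least

$$\min\{1,\lambda/Y\}\,(\mathrm{OPT}-2Y)\ge\Big(1-\frac{Y}{4\lambda}\Big)\mathrm{OPT}-2Y .$$

The CCE condition now gives $\frac34\mathrm{OPT}-2\lambda\le2\lambda$. Thus

$$\mathbb EU\ge\tfrac34(\lambda-\Delta)\ge\tfrac9{64}\mathrm{OPT}-\Delta\ge\tfrac18\mathrm{OPT}-\Delta .$$

∎

## Appendix D. Proofs of Propositions 1 and 2

**Proof of Proposition 1.** Give each of $n$ creators her own audience of $n$ users. Her *broad* item has relevance $1/n^2$ for this whole audience. Her *focused* item has relevance $1$ for one fixed member of it. All other scores are zero.

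At the all-broad profile, let $p$ be the probability that a user is shown her own creator. By anonymity, $p$ is the same for all users.

If $p\le2/n$, use the game in which only the broad items exist. Its only profile has $U=p\,\mathrm{OPT}$, and $\Delta=\mathrm{OPT}/n$.

If $p>2/n$, use the game with both items. It has $\mathrm{OPT}=1/n$ and $\Delta=1/n^2$, and the all-broad profile has $U\le1/n^2$. At this profile each creator receives $np>2$ impressions from her own audience. Suppose she switches to her focused item.

- Under null player, she receives at most one impression in total.
- Under user-independence, her impressions from other audiences do not change. A user whose scores are all zero sees her with probability at most $1/n$, by anonymity. So she receives fewer than two impressions from her own audience.

In either case she does not gain, and the all-broad profile is an equilibrium. ∎

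**Proof of Proposition 2.** Let

$$\phi_{ij}=\int_0^{\sigma_{ij}}\frac{dt}{N_j(t)},\qquad\phi_i=\langle\phi_{ij}\rangle$$

be the Shapley payoffs of Ben-Porat and Tennenholtz (2018). They satisfy $\sum_i\phi_{ij}=M_j$. The game with payoffs $\phi_i$ has the exact potential $\big\langle\int_0^1\sum_{k=1}^{N_j(t)}k^{-1}\,dt\big\rangle$. At any of its pure equilibria,

$$W=\sum_i\phi_i\ge\sum_i\phi_i(o_i,s_{-i})\ge\sum_i\langle(\sigma(o_i,j)-M_j)^+\rangle\ge\mathrm{OPT}-W .$$

Hence $W\ge\mathrm{OPT}/2$.

Let $W_{-i}=\langle\max_{i'\ne i}\sigma_{i'j}\rangle$, taken to be zero if $n=1$. Define the target exposure

$$T_i=\frac{8+\phi_i}{9}\cdot\frac{\phi_i}{\phi_i+W_{-i}},\qquad\text{with }T_i=0\text{ if }\phi_i=0 .$$

For fixed $s_{-i}$, this is a strictly increasing function of $\phi_i$. So a policy with $u_i=T_i$ has the same improving moves and pure equilibria as the Shapley game. It remains to implement these targets with $U\ge2W/9$.

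If $W=0$, show nothing. Otherwise put $\lambda=9W/4$. Since $W\le\phi_i+W_{-i}\le2W$ and $\phi_i\le1$,

$$\phi_i/\lambda\le T_i\le\phi_i/W .$$

In particular $\sum_iT_i\le1$. Show creator $i$ to user $j$ with probability $\phi_{ij}/\max\{\lambda,M_j\}$. These probabilities sum to at most one for each user, and they give creator $i$ at most $T_i$. Use the remaining traffic to raise each exposure to exactly $T_i$, and leave the rest empty.

For each user,

$$\sum_i\phi_{ij}\sigma_{ij}=\int_0^{M_j}\frac1{N_j(t)}\sum_{i:\sigma_{ij}>t}\sigma_{ij}\,dt\ge\frac{M_j^2}2 .$$

Because $\lambda\ge2W$, both $M_j$ and $M_j^2/\lambda$ are at least $(2WM_j-W^2)/\lambda$. Therefore

$$U\ge\frac12\big\langle\min\{M_j,\,M_j^2/\lambda\}\big\rangle\ge\frac{W^2}{2\lambda}=\frac{2W}9 .$$

At a pure equilibrium this is at least $\mathrm{OPT}/9$. ∎
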